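\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\pd}{\partial}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\norm}[1]{\lVert#1\rVert}
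\newcommand{\hRe}{\operatorname{\mathsf R}}
\newcommand{\hIm}{\operatorname{\mathsf I}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sign}{sign}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Desingularization of vortex sheets via Cauchy integrals]
{Desingularization of planar vortex sheets\\ via Cauchy integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Enciso, Fern\'andez and Meyer that a closed analytic vortex sheet, evolving under the Birkhoff--Rott equations, is for short times a limit of smooth Euler flows with compactly supported vorticity. We recover the whole statement, including the rate of convergence on strips arbitrarily close to the initial one. The proof rests on the observation that, on each horizontal line of the strip of analyticity, the velocity that one vortex layer induces on another is an ordinary Cauchy integral over a planar curve. The kernel estimates then reduce to one pointwise bound for the derivative of that integral.
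\end{abstract}

\maketitle

\section{Introduction}

The vorticity $\om$ of an ideal fluid filling the plane obeys the Euler equations
\begin{equation}\label{E.Euler}
\pd_t\om+u\cdot\nabla\om=0\,,\qquad u=K*\om\,,\qquad K(x):=\frac{x^\perp}{2\pi|x|^2}\,.
\end{equation}
We identify $\R^2$ with $\C$, so that $x^\perp=ix$ and $\overline{K(x)}=1/(2\pi ix)$.

A vortex sheet is a vorticity carried by a curve. We consider closed curves $\ga(\cdot,t)$, parametrized by $\T:=\R/\Z$, so the vorticity is a measure
\begin{equation}\label{E.sheet}
\langle\om_\sing(\cdot,t),\Phi\rangle:=\int_\T\varpi(s,t)\,\Phi(\ga(s,t))\dd s\,.
\end{equation}
Its motion is modeled by the Birkhoff--Rott equations
\begin{equation}\label{E.BR}
\pd_t\ga+v\,\pd_s\ga=\mathrm{p.v.}\!\int_\T K\big(\ga(s,t)-\ga(\varsigma,t)\big)\varpi(\varsigma,t)\dd\varsigma\,,
\qquad \pd_t\varpi+\pd_s(v\varpi)=0\,,
\end{equation}
in which the function $v$ only fixes the parametrization. Because of the Kelvin--Helmholtz instability, this system is ill-posed in Sobolev spaces~\cite{CO2}. For analytic data it has a local solution, as shown by Sulem, Sulem, Bardos and Frisch~\cite{SSBF}.

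The desingularization problem asks whether these analytic solutions are limits of Euler flows with thin layers of bounded vorticity. Benedetto and Pulvirenti~\cite{BP} obtained a first positive answer, for nearly flat periodic sheets and layers of constant vorticity. Caflisch, Lombardo and Sammartino~\cite{CLS} later treated periodic graphs, using analytic vorticities that decay exponentially away from the sheet. Arbitrary closed analytic curves and smooth, compactly supported vorticities were reached by Enciso, Fern\'andez and Meyer~\cite{EFM}, who have since extended their construction to three dimensions~\cite{EFM3}.

The purpose of this paper is to give a simpler proof of the main theorem of~\cite{EFM}. The following is a model case; the complete statement is Theorem~\ref{T.main}.

\begin{theorem}[Enciso--Fern\'andez--Meyer]\label{T.intro}
Let $\Ga:\T\to\R^2$ be an embedded analytic curve parametrized by arclength, let $\varpi^0_\sing:\T\to\R$ be analytic, and let $\chi\in C^\infty(\R)$ have integral $1$ and support in $[-\frac12,\frac12]$. For small $\ep>0$, let $\om_\ep$ solve~\eqref{E.Euler} with the datum $\om_\ep^0\in C_c^\infty(\R^2)$ defined by
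\[
\langle\om^0_\ep,\Phi\rangle:=\int_{-1}^1\int_\T\chi(l)\,\varpi^0_\sing(s)\,\Phi\big(\Ga(s)+\ep l\,\Ga'(s)^\perp\big)\dd s\dd l\,.
\]
Then there is $T>0$ such that, for each $t\in[0,T)$, $\om_\ep(\cdot,t)$ tends in the sense of distributions, as $\ep\to0^+$, to the vortex sheet~\eqref{E.sheet} that solves~\eqref{E.BR} with datum $(\Ga,\varpi^0_\sing)$.
\end{theorem}

We keep the framework of~\cite{EFM}. The vorticity is written as a continuum of analytic sheets, and their equations are solved with Nishida's theorem. In the limit, the velocity jump cancels by antisymmetry, and a weighted Gronwall argument gives the rate. Most of the work in~\cite{EFM} goes into estimating, uniformly in their distance, the velocity that one sheet induces on another. There, the kernel $x^\perp/(x_1^2+x_2^2)$ is extended to $x\in\C^2$ and split into three pieces. Each piece is bounded in a H\"older norm, and is then bounded again after taking differences with respect to the curves.

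We continue analytically the scalar kernel $1/(2\pi ix)$ instead. Moving the parameter off the real axis then replaces two disjoint planar curves by two other disjoint planar curves, and the kernel is still the Cauchy kernel. This has three consequences:
\begin{itemize}
\item The uniform H\"older bound follows from a single pointwise inequality, namely~\eqref{E.key}.
\item The operator depends holomorphically on the curves, so the Lipschitz estimate follows from that bound by the Schwarz lemma. No differences of kernels are needed.
\item The Cauchy--Riemann equations turn the normal derivative of the velocity into a tangential one, which gives the rate $O(\ep)$.
\end{itemize}
We also bypass the derivation of the layer equations from the Euler flow. We solve them directly, and control the spacing of the layers with an identity for the stream function.

The tools are classical. The complex form of the Birkhoff--Rott equation and the reflection $f\mapsto f^*$ used below appear, for instance, in~\cite{CO1}. The H\"older bound is a uniform version of the Plemelj--Privalov theorem~\cite{Mus}, which we prove by the Hardy--Littlewood argument~\cite[Chapter~5]{Duren}. The idea of exploiting the analytic dependence of the Cauchy integral on the curve goes back to Calder\'on~\cite{Cal}, and the third item above is a first-order counterpart of the use of harmonicity in~\cite[Section~7]{EFM}. No result of~\cite{EFM} is used. Beyond elementary analysis, we rely only on Nishida's theorem, the Sokhotski--Plemelj formula, and the standard well-posedness theory of~\eqref{E.Euler}.

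Section~\ref{S.setup} fixes the notation and contains the precise statement. Section~\ref{S.proof} proves it in three steps, assuming one proposition on Cauchy integrals. That proposition is established in Section~\ref{S.kernel}.

\section{Geometric setting and main result}\label{S.setup}

For $\si>0$, let $\T_\si:=\{z\in\C/\Z:|\Im z|\leq\si\}$. We write $\cH_\si$ for the Banach algebra of continuous functions $f:\T_\si\to\C$ that are holomorphic in the interior and satisfy
\[
\norm f_\si:=\sup_{|\beta|\leq\si}\Big(\norm{f(\cdot+i\beta)}_{L^\infty(\T)}+[f(\cdot+i\beta)]_{C^{1/2}(\T)}\Big)<\infty\,,
\]
and $\cX_\si$ for the real subalgebra of those that are real on $\T$. Functions on $\T$ are identified with their extensions, and $f'=\pd_sf$. The reflection $f^*(z):=\overline{f(\bar z)}$ is an isometry of $\cH_\si$. Hence
\[
\hRe f:=\frac{f+f^*}2\,,\qquad \hIm f:=\frac{f-f^*}{2i}
\]
are $\cX_\si$-linear maps $\cH_\si\to\cX_\si$ of norm one, which give the real and imaginary parts on $\T$. For $0<\si'<\si\leq\rho_0$, with $\rho_0$ fixed, the Cauchy estimates read
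\begin{equation}\label{E.Cauchy}
\norm{f'}_{\si'}\leq\frac{\norm f_\si}{\si-\si'}\,,\qquad \norm f_{\si'}\lesssim\frac{\sup_{\T_\si}|f|}{\si-\si'}\,.
\end{equation}

The reference curve $\Ga=\Ga_1+i\Ga_2:\T\to\C$ is parametrized by arclength. We assume that $\Ga$ and its first three derivatives belong to $\cH_{\rho_0}$, and that
\begin{equation}\label{E.embedded}
\Ga(z+a)\neq\Ga(z)\qquad\text{for all }z\in\T_{\rho_0}\text{ and }a\in\T\setminus\{0\}\,.
\end{equation}
Every embedded analytic curve has these properties for small $\rho_0$, because $(\Ga(z+a)-\Ga(z))/a$ is continuous and does not vanish for real $z$ and $|a|\leq\frac12$. They also follow, with the same $\rho_0$, from the hypotheses of~\cite{EFM}. Indeed, these require five derivatives and $\Re(d_1^2+d_2^2)>0$, where $d_j:=\Ga_j(z+a)-\Ga_j(z)$, and $d_1+id_2$ is a factor of $d_1^2+d_2^2$.

The identity $\Ga'(\Ga')^*=1$ extends from $\T$ to the strip. Thus $1/\Ga'\in\cH_{\rho_0}$, and the curvature $\kappa:=-i\Ga''/\Ga'$ is in $\cX_{\rho_0}$. We fix $R_0>0$ such that $(s,n)\mapsto\Ga(s)+in\Ga'(s)$ is a diffeomorphism from $\T\times(-R_0,R_0)$ onto a neighborhood of the curve. Its Jacobian is $1-\kappa n$. To a function $\nu(s)$ we always associate
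\begin{equation}\label{E.graph}
\ga:=\Ga+i\nu\Ga'\,,\qquad J:=1-\kappa\nu\,,\qquad\text{so that}\quad\ga'=(J+i\nu')\,\Ga'\,.
\end{equation}

A family of graphs $\nu=(\nu_l)$ with densities $\varpi=(\varpi_l)$, indexed by $l\in[-1,1]$, defines the vorticity
\begin{equation}\label{E.layers}
\langle\om[\nu,\varpi],\Phi\rangle:=\int_{-1}^1\int_\T\varpi_l(s)\,\Phi(\ga_l(s))\dd s\dd l\,.
\end{equation}
If $\nu$ is of class $C^1$ in $(s,l)$, with $|\nu|<R_0$ and $\pd_l\nu>0$, this measure is a function. It vanishes off the curves $\ga_l$, and
\begin{equation}\label{E.pointwise}
\om[\nu,\varpi](\ga_l(s))=\frac{\varpi_l(s)}{J_l(s)\,\pd_l\nu_l(s)}\,.
\end{equation}

The initial data are given, for $\ep\in(0,1)$, by functions $\eta_\ep^0\in\cX_{\rho_0}$ and $\varpi_\ep^0\in C([-1,1],\cX_{\rho_0})$ such that $\varpi^0_{\ep,l}=0$ for $|l|>\frac12$ and
\[
C_0:=\sup_{0<\ep<1}\Big(\norm{\eta^0_\ep}_{\rho_0}+\norm{\pd_s\eta^0_\ep}_{\rho_0}+\sup_{|l|\leq1}\norm{\varpi^0_{\ep,l}}_{\rho_0}\Big)<\infty\,.
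\]
We set $\nu^0_{\ep,l}:=\ep(l+\eta^0_\ep)$ and $\om^0_\ep:=\om[\nu^0_\ep,\varpi^0_\ep]$. By~\eqref{E.pointwise}, $\om_\ep^0\in C^0_c(\R^2)$ when $\ep$ is small.

We shall use the following standard facts about~\eqref{E.Euler}; see~\cite{Yud}, \cite[Chapters~4 and~8]{MB} and~\cite[Chapter~7]{BCD}. A bounded, compactly supported datum has a global weak solution, which on any bounded time interval is the only bounded, compactly supported one. Its velocity is log-Lipschitz, and the vorticity is transported by the flow. If the datum is in $C^r_c$ with $r>0$ not an integer, the solution is bounded in $C^r$ on bounded time intervals. If the datum is in $C_c^\infty$, the solution is smooth in space and time. We denote by $\om_\ep$ the solution with datum $\om^0_\ep$.

\begin{theorem}\label{T.main}
Let $\Ga$ and the initial data be as above, and let $0<\rho<\rho_0$. There are $\ep_0,T>0$, depending only on $\Ga,\rho_0,\rho$ and $C_0$, such that the following holds for $0<\ep\leq\ep_0$ and $0\leq t<T$.
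\begin{itemize}
\item[(i)] $\om_\ep(\cdot,t)=\om[\nu_\ep(t),\varpi_\ep(t)]$, where $\nu_{\ep,l}(t)$, $\eta_{\ep,l}(t):=\ep^{-1}\nu_{\ep,l}(t)-l$ and $\varpi_{\ep,l}(t)$ belong to $\cX_\rho$. Each curve $\ga_{\ep,l}(\T,t)$ is transported by the flow, and $\om_\ep\in C([0,T),C_c^0(\R^2))$.
\item[(ii)] If $\varpi^0_\ep\in C^r([-1,1],\cX_{\rho_0})$ with $r>0$ not an integer, then $t\mapsto\om_\ep(\cdot,t)$ is weakly-$*$ continuous with values in $C^r_c(\R^2)$.
\item[(iii)] If $\varpi^0_\ep\in C^\infty([-1,1],\cX_{\rho_0})$, then $\om_\ep\in C^\infty(\R^2\times[0,T))$.
\item[(iv)] $\varpi_{\ep,l}(t)=0$ for $|l|>\frac12$, and the support of $\om_\ep(\cdot,t)$ lies within distance $\ep$ of $\ga_{\ep,0}(\T,t)$.
\item[(v)] Suppose that $\int_{-1}^1\varpi^0_{\ep,l}\dd l\to\varpi^0_\sing$ in $\cX_{\rho_0}$ as $\ep\to0^+$. Then~\eqref{E.BR}, written for a graph~\eqref{E.graph}, has a unique solution $(\nu_\sing,\varpi_\sing)\in C^1([0,T),\cX_\rho^2)$ with datum $(0,\varpi^0_\sing)$, and
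\begin{equation}\label{E.rate}
\sup_{|l|\leq1}\norm{\nu_{\ep,l}(t)-\nu_\sing(t)}_\rho+\Big\|\int_{-1}^1\varpi_{\ep,l}(t)\dd l-\varpi_\sing(t)\Big\|_\rho\lesssim D_\ep\,,
\end{equation}
where $D_\ep:=\ep+\norm{\int_{-1}^1\varpi^0_{\ep,l}\dd l-\varpi^0_\sing}_{\rho_0}$. In particular, $\om_\ep(\cdot,t)$ converges in the sense of distributions to the corresponding sheet $\om_\sing(\cdot,t)$.
\end{itemize}
\end{theorem}

Here and below, implicit constants depend at most on $\Ga,\rho_0,\rho$ and $C_0$. They never depend on $\ep$, $l$, $t$ or the variable widths $\si,\si'$.

\section{Proof of the main result}\label{S.proof}

The proof is organized around one operator. Let $\ga$ be the graph of $\nu$, as in~\eqref{E.graph}. For a real number $h\neq0$ and a function $q$ close to $1$, set
\begin{equation}\label{E.defC}
\cC_h[\nu,q]g(z):=\frac1{2\pi i}\int_\T\frac{g(z+a)}{\ga(z)+ihq(z)\Ga'(z)-\ga(z+a)}\dd a\,.
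\end{equation}
For real $z$, this is the conjugate of the velocity that the sheet $\ga$ with density $g$ induces on the graph of $\nu+hq$. Its counterpart for $h=0$ is the conjugate Birkhoff--Rott integral
\[
\cB[\nu]g(s):=\frac1{2\pi i}\,\mathrm{p.v.}\!\int_\T\frac{g(s+a)}{\ga(s)-\ga(s+a)}\dd a\,,\qquad s\in\T\,.
\]
We abbreviate $|(\nu,q)|_\si:=\norm\nu_\si+\norm{\nu'}_\si+\norm q_\si$. The next result is proved in Section~\ref{S.kernel}.

\begin{proposition}\label{P.kernel}
There is $\delta\in(0,R_0)$, depending only on $\Ga$ and $\rho_0$ and satisfying $\delta(1+\norm\kappa_{\rho_0})\leq\frac12$, with the following property. Let $0<\si\leq\rho_0$ and $0<|h|\leq\delta$, and let $\nu,\tilde\nu,q,\tilde q,g\in\cX_\si$ satisfy $|(\nu,q-1)|_\si<\delta$ and $|(\tilde\nu,\tilde q-1)|_\si<\delta$. Then $\cC_h[\nu,q]g\in\cH_\si$ and
\begin{align}
\norm{\cC_h[\nu,q]g}_\si&\lesssim\norm g_\si\,,\label{E.bound}\\
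\norm{\cC_h[\nu,q]g-\cC_h[\tilde\nu,\tilde q]g}_\si&\lesssim|(\nu-\tilde\nu,q-\tilde q)|_\si\,\norm g_\si\,.\label{E.lip}
\end{align}
The same assertions hold for $\cB$, with $q=\tilde q=1$. Moreover, for $0<\si'<\si$,
\begin{equation}\label{E.jump}
\Big\|\cC_h[\nu,q]g-\cB[\nu]g+\sign(h)\frac g{2\ga'}\Big\|_{\si'}\lesssim\frac{|h|\,\norm g_\si}{(\si-\si')^2}\,.
\end{equation}
\end{proposition}

For such $\nu$ we have $\norm{\kappa\nu}_\si+\norm{\nu'}_\si\leq\frac12$. By~\eqref{E.graph} and the Neumann series, $1/J$ and $1/\ga'$ are therefore bounded in $\cH_\si$, and they are Lipschitz functions of $(\nu,\nu')$.

\subsection*{Step 1: The effective equations}

Suppose that a graph $\nu$ with density $\varpi$ moves with a velocity whose conjugate at $\ga(s)$ is $U(s)$. We describe this by the system
\begin{equation}\label{E.system}
\pd_t\nu=\frac QJ\,,\qquad\pd_t\varpi=-\pd_s(v\varpi)\,,\qquad\text{where}\quad Q:=-\hIm(U\ga')\,,\quad v:=\frac{\hRe(U\Ga')}J\,.
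\end{equation}
Indeed, on $\T$ we can write $\overline U=(Jv+ib)\Ga'$ with $b$ real. Then $Q/J=b-v\nu'$ by~\eqref{E.graph}, so the first equation is equivalent to
\begin{equation}\label{E.kinematic}
\pd_t\ga+v\ga'=\overline U\,.
\end{equation}
Since $\pd_t\ga$ is normal to $\Ga$, no other choice of $v$ is compatible with~\eqref{E.kinematic}. In particular, \eqref{E.system} with $U=\cB[\nu]\varpi$ is the Birkhoff--Rott system for a graph.

We now impose~\eqref{E.system} on every layer. Fix $0<\ep\leq\ep_0:=\delta/(2+2C_0)$, and drop the subscript $\ep$ from the unknowns. Let $\cY_\si:=C([-1,1],\cH_\si)$, with the supremum norm. Let $\cZ_\si$ be the Banach space of pairs $w=(\nu,\varpi)$ with $\nu\in C^1([-1,1],\cX_\si)$ and $\pd_s\nu,\varpi\in C([-1,1],\cX_\si)$, normed by
\[
\norm w_{\cZ_\si}:=\norm\nu_{\cY_\si}+\norm{\pd_s\nu}_{\cY_\si}+\ep^{-1}\norm{\pd_l\nu}_{\cY_\si}+\norm\varpi_{\cY_\si}\,.
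\]
Let $B_\si\subset\cZ_\si$ be the open ball of radius $\delta/2$ centered at $w^0:=(\nu^0_\ep,\varpi^0_\ep)$. For $w\in B_\si$, put
\[
\theta:=\frac{\pd_l\nu}\ep\,,\qquad q_{l\ell}:=\frac{\nu_l-\nu_\ell}{\ep(l-\ell)}=\int_0^1\theta_{\ell+\mu(l-\ell)}\dd\mu\,.
\]
At $w^0$ we have $\theta=1$. Thus $\frac12\leq\theta\leq2$ on $\T$, and
\[
|(\nu_\ell,q_{l\ell}-1)|_\si<\tfrac12\delta+\ep(1+C_0)\leq\delta\,,\qquad\ep|l-\ell|\leq\delta\,.
\]
Hence Proposition~\ref{P.kernel} applies to the integrand of
\begin{equation}\label{E.defU}
U_l:=\int_{-1}^1\cC_{\ep(l-\ell)}[\nu_\ell,q_{l\ell}]\,\varpi_\ell\dd\ell\,.
\end{equation}
The effective system is~\eqref{E.system} for each $l$, with this velocity. We write it as $\pd_tw=F_\ep(w)$.

\begin{lemma}\label{L.velocity}
The map $w\mapsto U$ is bounded and Lipschitz from $B_\si$ to $\cY_\si$, uniformly in $\ep$ and $\si$. For every $w\in B_\si$, the field $u:=K*\om[\nu,\varpi]$ satisfies $u(\ga_l(s))=\overline{U_l(s)}$ on $\T$, and
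\begin{equation}\label{E.flux}
Q_l-Q_0=-\ep\int_0^l\pd_s(J_\ell v_\ell\theta_\ell)\dd\ell\,.
\end{equation}
\end{lemma}

\begin{proof}
The operator~\eqref{E.defC} depends on $h$ and $q$ only through $hq$. So \eqref{E.bound} and~\eqref{E.lip} show that the integrand in~\eqref{E.defU} is a bounded continuous $\cH_\si$-valued function on $\{l\neq\ell\}$. By dominated convergence $U\in\cY_\si$, and integrating the same two estimates in $\ell$ proves the first claim.

By~\eqref{E.pointwise}, $\om[\nu,\varpi]$ is bounded and compactly supported. The Biot--Savart integral therefore converges absolutely, and in the variables of~\eqref{E.layers} it becomes the conjugate of~\eqref{E.defU}. Furthermore, $u=\nabla^\perp\psi$ with $\psi\in C^1(\R^2)$, and the derivative of $\psi$ along a vector $e\in\C$ is $-\Im(\bar ue)$. Since $\pd_l\ga_l=i\ep\theta_l\Ga'$, we get
\[
\pd_s\big[\psi(\ga_l(s))\big]=Q_l(s)\,,\qquad\pd_l\big[\psi(\ga_l(s))\big]=-\ep(J_lv_l\theta_l)(s)\,.
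\]
Integrating the second identity in $l$ and differentiating in $s$ gives~\eqref{E.flux} on $\T$, and hence in the open strip.
\end{proof}

\subsection*{Step 2: Existence on a uniform time interval}

We use the abstract Cauchy--Kovalevskaya theorem in the following autonomous form.

\begin{theorem}[Nishida~\cite{Nishida}]\label{T.Nishida}
Let $(E_\si)_{0<\si\leq\rho_0}$ be Banach spaces such that $E_\si\subset E_{\si'}$ and $\norm\cdot_{E_{\si'}}\leq\norm\cdot_{E_\si}$ for $\si'<\si$. Let $w^0\in E_{\rho_0}$, and let $B_\si\subset E_\si$ be the open ball of radius $R$ centered at $w^0$. Assume that, whenever $0<\si'<\si\leq\rho_0$, $F$ maps $B_\si$ into $E_{\si'}$ with
\begin{equation}\label{E.CK}
\norm{F(w)}_{E_{\si'}}\leq\frac M{\si-\si'}\,,\qquad\norm{F(w)-F(\tilde w)}_{E_{\si'}}\leq\frac M{\si-\si'}\norm{w-\tilde w}_{E_\si}\,.
\end{equation}
Then there is $\tau_0=\tau_0(M,R,\rho_0)>0$ such that the problem $\pd_tw=F(w)$, $w(0)=w^0$ has a unique solution that, for each $\si<\rho_0$, is of class $C^1$ with values in $B_\si$ for $|t|<\tau_0(\rho_0-\si)$.
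\end{theorem}

(That a single $\tau_0$ serves a whole family of problems with the same $M,R,\rho_0$ can also be seen by translating $w^0$ to $0$ and applying the theorem in the $\ell^\infty$ product of the spaces.)

By Lemma~\ref{L.velocity} and the algebra property, each of $\varpi,\theta,J,1/J,Q,v$ is a bounded Lipschitz function of $w\in B_\si$ with values in $\cY_\si$, uniformly in $\ep$ and $\si$. All of them are real on $\T$. By~\eqref{E.flux}, $Q\in C^1([-1,1],\cX_{\si'})$ for $\si'<\si$, and the four quantities that enter the $\cZ_{\si'}$-norm of $F_\ep(w)$ are
\[
\frac QJ\,,\qquad\pd_s\Big(\frac QJ\Big)\,,\qquad\frac1\ep\,\pd_l\Big(\frac QJ\Big)=\frac{\kappa\theta Q}{J^2}-\frac{\pd_s(Jv\theta)}J\,,\qquad-\pd_s(v\varpi)\,.
\]
Each contains at most one derivative $\pd_s$, so~\eqref{E.Cauchy} gives~\eqref{E.CK} with $M$ independent of $\ep$.

Fix equally spaced widths $\rho<\rho_3<\rho_2<\rho_1<\rho_0$. Theorem~\ref{T.Nishida} provides $T_1>0$, independent of $\ep$, and a solution $w\in C^1([0,T_1],B_{\rho_1})$ of the effective system with datum $w^0$.

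Let $\om:=\om[\nu,\varpi]$, which is bounded and compactly supported, and let $u:=K*\om$. For a test function $\Phi$, an integration by parts in $s$, together with~\eqref{E.kinematic} and Lemma~\ref{L.velocity}, gives
\[
\frac{\mathrm d}{\mathrm dt}\langle\om,\Phi\rangle=\int_{-1}^1\int_\T\varpi_l\,\nabla\Phi(\ga_l)\cdot(\pd_t\ga_l+v_l\ga_l')\dd s\dd l=\langle\om,u\cdot\nabla\Phi\rangle\,.
\]
Thus $\om$ is a weak solution of~\eqref{E.Euler}, and $\om=\om_\ep$ by uniqueness.

Next, let $\alpha_l(\cdot,t)$ be the flow of $v_l$ on $\T$, which consists of diffeomorphisms. By~\eqref{E.kinematic}, $t\mapsto\ga_l(\alpha_l(s,t),t)$ is a particle trajectory, so the curves are transported. The vorticity is continuous in $(x,t)$, since it is transported from a continuous datum. This proves~(i). The second equation in~\eqref{E.system} says that $\varpi_l(\alpha_l,t)\,\pd_s\alpha_l$ is constant in time, so $\varpi_l=0$ for $|l|>\frac12$. As $|\ga_l-\ga_0|\leq2\ep|l|$ on $\T$, we obtain~(iv).

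Finally, if $\varpi^0_\ep$ is of class $C^r$ in $l$, then $\om^0_\ep\in C^r_c(\R^2)$ by~\eqref{E.pointwise}. The regularity theory recalled in Section~\ref{S.setup} now yields~(iii). It also yields~(ii), because a curve that is bounded in $C^r$ and continuous in $C^0$ is weakly-$*$ continuous in $C^r$.

\subsection*{Step 3: The Birkhoff--Rott limit}

Let $\cW_\si$ be the space of pairs $(\nu,\varpi)\in\cX_\si^2$ with $\nu'\in\cX_\si$, normed by $\norm\nu_\si+\norm{\nu'}_\si+\norm\varpi_\si$. Denote by $F_0(\nu,\varpi)$ the right-hand side of~\eqref{E.system} with $U=\cB[\nu]\varpi$. By Proposition~\ref{P.kernel} and~\eqref{E.Cauchy}, $F_0$ satisfies~\eqref{E.CK}, for some $M\lesssim1$, on the open sets
\[
V_\si:=\big\{(\nu,\varpi)\in\cW_\si:\norm\nu_\si+\norm{\nu'}_\si<\delta,\ \norm\varpi_\si<2C_0+1\big\}\,.
\]
Since $\norm{\varpi^0_\sing}_{\rho_0}\leq2C_0$, these contain the balls of radius $\delta$ about $(0,\varpi^0_\sing)$. After decreasing $T_1$, Theorem~\ref{T.Nishida} gives a Birkhoff--Rott solution $w_\sing=(\nu_\sing,\varpi_\sing)\in C^1([0,T_1],V_{\rho_1})$.

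We compare it with the sheet obtained by putting all the vorticity on the central layer,
\[
\hat w=(\hat\nu,\hat\varpi):=\Big(\nu_l\big|_{l=0}\,,\ \int_{-1}^1\varpi_l\dd l\Big)\in C^1([0,T_1],V_{\rho_1})\,.
\]
We claim that $\hat w$ is an approximate solution:
\begin{equation}\label{E.consistent}
\norm{\pd_t\hat w-F_0(\hat w)}_{\cW_{\rho_3}}\lesssim\ep\,.
\end{equation}
Let $\hat U:=\cB[\hat\nu]\hat\varpi$, and let $\hat\ga,\hat J,\hat Q,\hat v$ be the associated quantities. We write $O(\ep)$ for terms whose norm in $\cH_{\rho_2}$ is $\lesssim\ep$. The bound on $\theta$ gives $\norm{\nu_l-\hat\nu}_{\rho_1}\leq2\ep$, so $\nu_l-\hat\nu$ and its derivative are $O(\ep)$. Insert~\eqref{E.jump} in~\eqref{E.defU}, and then replace $\nu_\ell$ by $\hat\nu$ using the Lipschitz bounds for $\cB$ and $1/\ga'$. The result is
\[
U_l=\hat U-\frac{m_l}{2\hat\ga'}+O(\ep)\,,\qquad m_l:=\int_{-1}^1\sign(l-\ell)\,\varpi_\ell\dd\ell\in\cX_{\rho_1}\,.
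\]
Because $m_l$ is real on $\T$, it follows that
\[
Q_l\big|_{l=0}=\hat Q+O(\ep)\,,\qquad v_l=\hat v-\frac{m_l}{2\hat J}\hRe\Big(\frac{\Ga'}{\hat\ga'}\Big)+O(\ep)\,.
\]
Now $\int_{-1}^1m_l\varpi_l\dd l=0$ by the antisymmetry of $\sign(l-\ell)$, so $\int_{-1}^1v_l\varpi_l\dd l=\hat v\hat\varpi+O(\ep)$. Taking $l=0$ in the first equation of~\eqref{E.system}, integrating the second in $l$, and using~\eqref{E.Cauchy} once more, we arrive at~\eqref{E.consistent}.

The error $e:=\hat w-w_\sing$ therefore satisfies $\norm{e(0)}_{\cW_{\rho_0}}\lesssim D_\ep$ and
\begin{equation}\label{E.error}
\norm{\pd_te}_{\cW_\si}\leq C\ep+\frac M{\si_+-\si}\norm e_{\cW_{\si_+}}\qquad\text{for }\si<\si_+\leq\rho_3\,.
\end{equation}
Set $\lambda:=\max\{8M,(\rho_3-\rho)/T_1\}$ and $\Delta(\si,t):=\rho_3-\si-\lambda t$, and consider the finite quantity
\[
N:=\sup\big\{\Delta(\si,t)\norm{e(t)}_{\cW_\si}:\si\geq\rho,\ t\geq0,\ \Delta(\si,t)>0\big\}\,.
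\]
With $\si_+:=\si+\frac12\Delta(\si,t)$ we have $\Delta(\si_+,t)=\frac12\Delta(\si,t)$, so the right-hand side of~\eqref{E.error} is at most $C\ep+4MN\Delta(\si,t)^{-2}$. Integrating in time,
\[
\norm{e(t)}_{\cW_\si}\leq CD_\ep+\frac{4MN}{\lambda\,\Delta(\si,t)}\,.
\]
Hence $N\leq C\rho_0D_\ep+N/2$, and so $\norm{e(t)}_{\cW_\rho}\lesssim D_\ep$ for $t\leq T:=(\rho_3-\rho)/(2\lambda)$. Together with $\norm{\nu_l-\hat\nu}_\rho\leq2\ep$, this is~\eqref{E.rate}. Comparing~\eqref{E.sheet} with~\eqref{E.layers}, we also get $|\langle\om_\ep-\om_\sing,\Phi\rangle|\lesssim D_\ep\norm\Phi_{C^1}$.

For the uniqueness in~(v), suppose that a second solution agrees with $w_\sing$ at some time. By continuity it stays in $V_{\rho/2}$ for a short while, during which the difference satisfies~\eqref{E.error} for $\si_+\leq\rho/2$, without the term $C\ep$. The preceding argument, on these narrower strips, shows that the two solutions agree a little longer. Hence they agree on $[0,T)$, and Theorem~\ref{T.main} is proved. Theorem~\ref{T.intro} is the case $\eta^0_\ep=0$, $\varpi^0_{\ep,l}=\chi(l)\varpi^0_\sing$.\qed

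\section{Kernel estimates}\label{S.kernel}

It remains to prove Proposition~\ref{P.kernel}. In the two lemmas below, $\nu$ and $q$ are not required to be real on $\T$. This costs nothing, and it is what allows us to use the Schwarz lemma afterwards. Constants in this section depend only on $\Ga$ and $\rho_0$, and $0<\si\leq\rho_0$.

We take $\delta:=\delta_0/4$, where $\delta_0\in(0,R_0)$ satisfies $\delta_0(1+2\norm\kappa_{\rho_0})\leq\frac12$ and is small enough for the next lemma. The normal displacement $\xi=hq(z)$ will range over the convex sectors
\[
S_\pm:=\{\xi\in\C:|\xi|<\delta_0,\ |\Im\xi|<\pm\Re\xi\}\,.
\]

\begin{lemma}\label{L.distance}
If $\delta_0$ is small enough and $\nu\in\cH_\si$ satisfies $\norm\nu_\si+\norm{\nu'}_\si\leq\delta_0$, then
\[
|\ga(z)+i\xi\Ga'(z)-\ga(z+a)|\gtrsim|a|+|\xi|\qquad\text{for all }z\in\T_\si,\ a\in[-\tfrac12,\tfrac12],\ \xi\in S_\pm\,.
\]
\end{lemma}

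\begin{proof}
Suppose first that $\nu=0$. The left-hand side is then $|(i\xi-a)\Ga'(z)|+O(a^2)$. We have $|\Ga'|\gtrsim1$ and $|i\xi-a|\geq|\Re\xi|\geq|\xi|/\sqrt2$, whence $|i\xi-a|\gtrsim|a|+|\xi|$. This proves the claim for $|a|\leq a_0$, with some $a_0>0$. For $|a|\geq a_0$, \eqref{E.embedded} and compactness give $|\Ga(z)-\Ga(z+a)|\gtrsim1$, which suffices when $\delta_0$ is small. None of these constants depends on $\delta_0$. A general $\nu$ changes the left-hand side by at most $|(\nu\Ga')(z)-(\nu\Ga')(z+a)|\lesssim\delta_0|a|$, and this is absorbed for small $\delta_0$.
\end{proof}

\begin{lemma}\label{L.bound}
Let $\nu,q,g\in\cH_\si$ with $|(\nu,q-1)|_\si\leq\delta_0$, and let $0<|h|\leq\delta$. Then $\cC_h[\nu,q]g\in\cH_\si$ and $\norm{\cC_h[\nu,q]g}_\si\lesssim\norm g_\si$.
\end{lemma}

\begin{proof}
We may assume that $\norm g_\si=1$. By Lemma~\ref{L.distance}, the function
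\[
f(z,\xi):=\frac1{2\pi i}\int_\T\frac{g(z+a)}{\ga(z)+i\xi\Ga'(z)-\ga(z+a)}\dd a
\]
is continuous on $\T_\si\times S_\pm$ and holomorphic in the interior. The values of $hq$ lie in the disk $\{|\xi-h|\leq|h|/2\}\subset S_{\sign h}$. Thus $\cC_h[\nu,q]g(z)=f(z,hq(z))$ is continuous on $\T_\si$ and holomorphic inside.

Fix $|\beta|\leq\si$. On the line $\Im z=\beta$ we have
\begin{equation}\label{E.slice}
f(z,\xi)=G\big(\ga(z)+i\xi\Ga'(z)\big)\,,\qquad G(p):=\frac1{2\pi i}\int_\T\frac{g(a+i\beta)}{p-\ga(a+i\beta)}\dd a\,,
\end{equation}
where $G$ is a Cauchy integral over the closed planar curve $\ga(\cdot+i\beta)$. Let $p=\ga(z)+i\xi\Ga'(z)$. The function $a\mapsto\ga'(z+a)(p-\ga(z+a))^{-2}$ is the derivative of a periodic function, so its integral vanishes and we may subtract any multiple of it from the integrand of $G'(p)$. Since $\norm{\ga'}_\si\lesssim1$ and $|\ga'|\gtrsim1$, Lemma~\ref{L.distance} gives
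\begin{equation}\label{E.key}
|G'(p)|=\frac1{2\pi}\bigg|\int_\T\frac{g(z+a)-g(z)\ga'(z+a)/\ga'(z)}{(p-\ga(z+a))^2}\dd a\bigg|\lesssim\int_\R\frac{|a|^{1/2}\dd a}{(|a|+|\xi|)^2}\lesssim|\xi|^{-1/2}\,.
\end{equation}
If $\pd_s$ denotes the derivative along horizontal lines, it follows that
\begin{equation}\label{E.gradient}
|\pd_sf|+|\pd_\xi f|\lesssim|\xi|^{-1/2}\quad\text{and}\quad|f|\lesssim1\qquad\text{on }\T_\si\times S_\pm\,.
\end{equation}
The second bound holds for $|\xi|\geq\delta_0/2$ by Lemma~\ref{L.distance}, and then for all $\xi$ by integrating the first along rays.

It remains to bound the H\"older seminorm. Take two points $z,\tilde z$ on the same horizontal line, at distance $\tau$. As $f$ is bounded, we may assume that $\tau\leq\delta$. Let $\xi:=hq(z)$ and $\tilde\xi:=hq(\tilde z)$, let $\pm$ be the sign of $h$, and integrate~\eqref{E.gradient} along the polygonal path
\[
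(z,\xi)\to(z,\xi\pm\tau)\to(\tilde z,\xi\pm\tau)\to(\tilde z,\xi)\to(\tilde z,\tilde\xi)\,,
\]
which stays in $\T_\si\times S_\pm$. Since $|\xi\pm y|\geq y$ for $y\geq0$, each of the first three segments contributes $O(\tau^{1/2})$. The last one has length at most $|h|\tau^{1/2}$ and stays at distance at least $|h|/2$ from the origin, so it contributes $O(|h|^{1/2}\tau^{1/2})$. Hence $|f(z,\xi)-f(\tilde z,\tilde\xi)|\lesssim\tau^{1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P.kernel}]
Again let $\norm g_\si=1$. The bound~\eqref{E.bound} is contained in Lemma~\ref{L.bound}.

\medskip\noindent\emph{The Lipschitz estimate.} Let $d:=|(\tilde\nu-\nu,\tilde q-q)|_\si<2\delta$, which we may assume is positive. For $\zeta\in\C$ with $|\zeta|<3\delta/d$, the pair
\[
(\nu_\zeta,q_\zeta):=(\nu,q)+\zeta\,(\tilde\nu-\nu,\tilde q-q)
\]
satisfies the hypothesis of Lemma~\ref{L.bound}. Let $\phi(\zeta)$ be the value of $\cC_h[\nu_\zeta,q_\zeta]g$ at a fixed point, or its H\"older quotient between two fixed points of a horizontal line (taken without absolute values). The denominator in~\eqref{E.defC} is affine in $\zeta$ and does not vanish, so $\phi$ is holomorphic. By Lemma~\ref{L.bound}, $|\phi|\lesssim1$ on the disk of radius $3\delta/d>1$. The Schwarz lemma gives $|\phi(1)-\phi(0)|\lesssim d$, and taking the supremum over the points proves~\eqref{E.lip}.

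\medskip\noindent\emph{The operator $\cB$.} By~\eqref{E.gradient}, the functions $\cC_{\pm h}[\nu,1]g=f(\cdot,\pm h)$ converge uniformly on $\T_\si$ as $h\to0^+$. The norm $\norm\cdot_\si$ is lower semicontinuous under uniform convergence, so the limits $f_\pm$ belong to $\cH_\si$ and inherit~\eqref{E.bound} and~\eqref{E.lip}. On $\T$, the curve $\ga$ is analytic and embedded, and $i\Ga'$ points transversally to its left because $J>0$. Thus $f_+$ and $f_-$ are the left and right boundary values of the Cauchy integral $G$ with $\beta=0$. The Sokhotski--Plemelj formula~\cite[Chapter~2]{Mus} states that these are
\begin{equation}\label{E.Plemelj}
f_\pm=\cB[\nu]g\mp\frac g{2\ga'}\,.
\end{equation}
Hence $\cB[\nu]g=\frac12(f_++f_-)$ has the stated properties, and~\eqref{E.Plemelj} holds on $\T_\si$ by analytic continuation.

\medskip\noindent\emph{The rate.} Differentiating~\eqref{E.slice}, we find
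\[
\pd_\xi f=i\Ga'\,G'(p)\,,\qquad\pd_sf=\big(1-\kappa(\nu+\xi)+i\nu'\big)\Ga'\,G'(p)\,.
\]
By the choice of $\delta_0$, this implies $|\pd_\xi f|\leq2|\pd_sf|$. Let $\si'':=(\si+\si')/2$. Since $f(\cdot,\xi)$ is holomorphic and $|f|\lesssim1$, Cauchy's inequality gives $|\pd_\xi f|\lesssim(\si-\si')^{-1}$ on $\T_{\si''}\times S_\pm$. The sectors are convex, so
\[
\sup_{z\in\T_{\si''}}|f(z,hq(z))-f_{\sign h}(z)|\lesssim\frac{|h|}{\si-\si'}\,.
\]
The second estimate in~\eqref{E.Cauchy} and~\eqref{E.Plemelj} now yield~\eqref{E.jump}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCD} H.~Bahouri, J.-Y.~Chemin and R.~Danchin, \emph{Fourier analysis and nonlinear partial differential equations}, Springer, Heidelberg, 2011.

\bibitem{BP} D.~Benedetto and M.~Pulvirenti, \emph{From vortex layers to vortex sheets}, SIAM J. Appl. Math. \textbf{52} (1992), 1041--1056.

\bibitem{CLS} R.~E.~Caflisch, M.~C.~Lombardo and M.~M.~L.~Sammartino, \emph{Vortex layers of small thickness}, Comm. Pure Appl. Math. \textbf{73} (2020), 2104--2179.

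\bibitem{CO1} R.~E.~Caflisch and O.~F.~Orellana, \emph{Long time existence for a slightly perturbed vortex sheet}, Comm. Pure Appl. Math. \textbf{39} (1986), 807--838.

\bibitem{CO2} R.~E.~Caflisch and O.~F.~Orellana, \emph{Singular solutions and ill-posedness for the evolution of vortex sheets}, SIAM J. Math. Anal. \textbf{20} (1989), 293--307.

\bibitem{Cal} A.~P.~Calder\'on, \emph{Cauchy integrals on Lipschitz curves and related operators}, Proc. Nat. Acad. Sci. U.S.A. \textbf{74} (1977), 1324--1327.

\bibitem{Duren} P.~L.~Duren, \emph{Theory of $H^p$ spaces}, Academic Press, New York, 1970.

\bibitem{EFM} A.~Enciso, A.~J.~Fern\'andez and D.~Meyer, \emph{Desingularization of vortex sheets for the 2D Euler equations}, arXiv:2505.18655.

\bibitem{EFM3} A.~Enciso, A.~J.~Fern\'andez and D.~Meyer, \emph{Vortex-sheet desingularization for three-dimensional ideal fluids}, arXiv:2607.19233.

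\bibitem{MB} A.~J.~Majda and A.~L.~Bertozzi, \emph{Vorticity and incompressible flow}, Cambridge University Press, Cambridge, 2002.

\bibitem{Mus} N.~I.~Muskhelishvili, \emph{Singular integral equations}, Dover, New York, 1992.

\bibitem{Nishida} T.~Nishida, \emph{A note on a theorem of Nirenberg}, J. Differential Geom. \textbf{12} (1977), 629--633.

\bibitem{SSBF} C.~Sulem, P.-L.~Sulem, C.~Bardos and U.~Frisch, \emph{Finite time analyticity for the two and three dimensional Kelvin--Helmholtz instability}, Comm. Math. Phys. \textbf{80} (1981), 485--516.

\bibitem{Yud} V.~I.~Yudovich, \emph{Non-stationary flows of an ideal incompressible fluid}, Zh. Vychisl. Mat. i Mat. Fiz. \textbf{3} (1963), 1032--1066.

\end{thebibliography}

\end{document}
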